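\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=violet, citecolor=teal]{hyperref}

\title{Uniformization and deformations in the large\\ of a subclass of LVM manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Sph}{\mathbb S}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\FF}{\mathcal F}
\newcommand{\tX}{\widetilde X}
\newcommand{\hX}{\widehat X}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
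\newtheorem{TheoremIntro}{Theorem}
\newtheorem{TheoremLetter}{Theorem}
\renewcommand{\theTheoremLetter}{\Alph{TheoremLetter}}
\setlist[enumerate]{label=(\roman*)}

\begin{document}
\maketitle

\begin{abstract}
We determine all compact complex manifolds that are deformation equivalent to an LVM threefold of type $(2,6,4)$. They are the threefolds homotopy equivalent to $\T^3\times\Sph^3$ that have $c_1=0$ and a nowhere vanishing closed holomorphic $1$-form, and they are explicit quotients of $\C\times(\C^2\setminus\{0\})$. The main step is a uniformization theorem, valid in every dimension, which extends Kodaira's classification of the complex structures on $\Sph^1\times\Sph^3$.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the global deformation theory of a class of non-K\"ahler compact complex manifolds. The LVM manifolds of type $(2,6,4)$ are threefolds diffeomorphic to $\T^3\times\Sph^3$, where $\T^k=(\Sph^1)^k$. The simplest one is the product of an elliptic curve and a diagonal Hopf surface. Madera \cite{Mad} computed their Kuranishi families, uniformized their small deformations, and glued these into one family. We describe their whole deformation class.

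Let $W=\C^2\setminus\{0\}$. The manifolds that appear are compact quotients of $\C^g\times W$ by the group $\Z^{2g+1}$. The group acts on $\C^g$ by translations, and on $W$ by linear or resonant maps whose coefficients are holomorphic functions on $\C^g$. We call these quotients \textbf{twisted Hopf manifolds} (Definition \ref{def:twisted}). Our first result characterizes them in every dimension.

\begin{TheoremIntro}\label{intro:unif}
(Theorem \ref{thm:unif}) Let $X$ be a compact connected complex manifold of dimension $g+2$ with $\pi_1(X)\cong\Z^{2g+1}$ and $\pi_2(X)=0$. Assume that $X$ carries $g$ closed holomorphic $1$-forms that are linearly independent at every point. Then $X$ is a twisted Hopf manifold. In particular, its universal covering is biholomorphic to $\C^g\times W$.
\end{TheoremIntro}

The case $g=0$ is Kodaira's theorem that every complex structure on $\Sph^1\times\Sph^3$ is a Hopf surface \cite{Kod1}. For $g\geq1$, the forms define a foliation by complex surfaces whose leaves are in general non-compact, so the classification of surfaces does not apply.

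Two compact complex manifolds are \textbf{deformation equivalent} if they are joined by a chain of proper holomorphic submersions over discs. Our second result is the following.

\begin{TheoremIntro}\label{intro:class}
(Theorems \ref{thm:closed} and \ref{thm:classes}) For a compact complex threefold $X$, the following are equivalent.
\begin{enumerate}
\item $X$ is deformation equivalent to an LVM manifold of type $(2,6,4)$.
\item $X$ is homotopy equivalent to $\T^3\times\Sph^3$, satisfies $c_1(X)=0$, and carries a nowhere vanishing closed holomorphic $1$-form.
\item $X$ is a twisted Hopf threefold with $c_1(X)=0$.
\end{enumerate}
More generally, the twisted Hopf threefolds form a union of deformation classes, one for each value of an integer $d$ that measures $c_1$.
\end{TheoremIntro}

\subsection{Uniformization and deformations in the large}

Kuranishi theory describes the complex structures near a given one. It says nothing about their limits, nor about the further deformations of these limits. Few complete deformation classes are known outside K\"ahler geometry.

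For Hopf surfaces the answer comes from Kodaira's theorem. That theorem is the reason why the families of Dabrowski \cite{Dab} and Fromenteau \cite{Fro} account for all complex structures on $\Sph^1\times\Sph^3$. For complex tori the answer is due to Catanese \cite{Cat}, who characterized them by their cohomology ring and their closed holomorphic $1$-forms. Topology alone is not enough in dimension at least three, as the Blanchard--Sommese structures on real tori show \cite{Som}. Theorem \ref{intro:unif} has the hypotheses of both kinds: topological ones as in Kodaira's theorem, and closed forms as in Catanese's.

\subsection{LVM manifolds and their deformations}

LVM manifolds were introduced by L\'opez de Medrano and Verjovsky \cite{LV} and by Meersseman \cite{Mee}. Meersseman found their universal deformations under hypotheses that exclude indispensable points. When there are many indispensable points, the manifold is a quotient of an open subset of affine space by a group of diagonal matrices \cite{BM}. The type $(2,6,4)$ is the first such case after tori and Hopf manifolds, and Madera \cite{Mad} treats it by adapting a method of Ghys \cite{Ghy}. Katzarkov, Lee, Lupercio and Meersseman \cite{KLLM} have since computed the tangent cohomology and the Kodaira--Spencer map for a large class of LVM manifolds. All these results concern neighborhoods of LVM structures.

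\subsection{Description of the results}

\subsubsection*{Uniformization}

The difficulty in Theorem \ref{intro:unif} is to find holomorphic functions on the leaves. We first prove a vanishing theorem for flat line bundles (Proposition \ref{prop:vanishing}). It uses weighted estimates in the spirit of Taubes \cite{Tau}, the index theorem of Connes \cite{Con}, and an adiabatic limit as in \cite{AK}. We then study cohomology jump loci as Green and Lazarsfeld do \cite{GL}, with commutative algebra in place of Hodge theory. When $X$ has no non-constant map to a torus, this shows that $X$ behaves cohomologically like a compact surface. We can then produce a divisor from the twisted de Rham complex, following Kodaira's strategy. The divisor gives enough functions to add one point to each leaf, and a normal form argument finishes the proof.

\subsubsection*{Limits}

To deduce Theorem \ref{intro:class}, we must show that the closed $1$-form cannot acquire zeros in a limit. This does not follow from the homotopy groups (Remark \ref{rem:zero}). We prove it for threefolds. For $g\geq2$ we prove that twisted Hopf manifolds are stable under small deformations, and we leave the question of limits open.

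\subsubsection*{New members of the deformation class}

The deformation class is much larger than the family of \cite{Mad}, and it is not geometric in the usual sense.

\begin{TheoremIntro}\label{intro:new}
(Propositions \ref{prop:nogeom} and \ref{prop:notdense}) There is a smooth limit of LVM manifolds of type $(2,6,4)$ that carries no holomorphic $(G,G/H)$-structure, for any complex homogeneous space $G/H$. There is also a threefold that is deformation equivalent to these LVM manifolds but is not a limit of members of the family of \cite{Mad}.
\end{TheoremIntro}

\section{Twisted Hopf manifolds}

\subsection{Definition}\label{sec:def}

Let $G_1=\mathrm{GL}(2,\C)$. For $q\geq2$, let $G_q$ be the group of maps
$$(x,y)\longmapsto(ax,\ by+cx^q),\qquad a,b\in\C^*,\ c\in\C.$$

\begin{Definition}\label{def:twisted}
A \textbf{twisted Hopf manifold} is the quotient of $\C^g\times W$ by a free, proper and cocompact action of $\Gamma=\Z^{2g+1}$ of the form
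$$\gamma\cdot(z,w)=\big(z+\ell(\gamma),\,F_\gamma(z)(w)\big),$$
where $\ell:\Gamma\to\C^g$ is a homomorphism and the maps $F_\gamma:\C^g\to G_q$ are holomorphic, for some fixed $q\geq1$. It has \textbf{constant type} if it has such a presentation with all the $F_\gamma$ constant.
\end{Definition}

An LVM manifold of type $(2,6,4)$ is a quotient of $\C^*\times W$ by two commuting diagonal matrices \cite[Section 2.4]{Mad}. Writing the first coordinate as $e^{2i\pi z}$ shows that it has constant type. The resonant deformations of \cite{Mad} involve monomials $e^{2i\pi pz}x^q$. They also have constant type, as one sees on replacing $y$ by $e^{-2i\pi pz}y$.

An abelian subgroup of $G_q$ is conjugate to a diagonal group or to a group of maps $(x,y)\mapsto(ax,a^qy+cx^q)$. Hence a threefold of constant type carries three commuting vector fields, namely
\begin{equation}\label{eq:fields}
\partial_z,\ x\partial_x,\ y\partial_y\qquad\text{or}\qquad \partial_z,\ x\partial_x+qy\partial_y,\ x^q\partial_y .
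\end{equation}
The function $x$ is an eigenvector of each of them. Their exterior product is a non-zero section of $K^{-1}$, where $K$ denotes the canonical bundle.

\subsection{Admissible manifolds}\label{sec:adm}

We call $X$ \textbf{admissible} if it satisfies the hypotheses of Theorem \ref{intro:unif}. Twisted Hopf manifolds are admissible. Until the end of Section \ref{sec:unif}, $X$ is admissible, with fundamental group $\Gamma$, universal covering $\tX$ and closed forms $\omega_1,\dots,\omega_g$. We write $\Gamma^*=\Hom(\Gamma,\Z)$.

On any compact complex manifold, the space $H$ of closed holomorphic $1$-forms is the kernel of $H^1(X,\C)\to H^1(X,\OO)$. Moreover $H\cap\overline H=0$, since pluriharmonic functions are constant. In our case the $\omega_j$ therefore form a basis of $H$. The space $T=\Gamma^*_\C/H$ has dimension $g+1$ and injects into $H^1(X,\OO)$.

Integrating the $\omega_j$ gives a map $\alpha:\tX\to\C^g$ with $\alpha\circ\gamma=\alpha+\ell(\gamma)$. The real extension $\ell:\Gamma_\R\to\C^g$ is onto, so its kernel is a line. We fix a linear form $h$ on $\Gamma_\R$ that is non-zero on this line, and a smooth function $u:\tX\to\R$ with
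$$u\circ\gamma=u+h(\gamma).$$
The map $(\alpha,u)$ is proper. We are free to change the signs of $h$ and $u$ together.

Constant vector fields on $\C^g$ lift to smooth vector fields on $X$, which are complete. So $\alpha$ is a smoothly trivial bundle. Its fibers $Y_z=\alpha^{-1}(z)$ will be called the \textbf{leaves}. They are connected and simply connected complex surfaces with $H_2(Y_z,\Z)=0$.

A character $\chi:\Gamma\to\C^*$ defines a flat line bundle, whose sections are the functions $f$ on $\tX$ with $f\circ\gamma=\chi(\gamma)f$. This bundle is trivial exactly when $\chi=e^{\lambda\circ\ell}$ with $\lambda\in(\C^g)^*$. The flat line bundles thus form a complex Lie group $P=T/2i\pi\Gamma^*\subset\mathrm{Pic}(X)$. Each $L\in P$ is given by a unique character satisfying $|\chi|=e^{ah}$ for some $a\in\R$. We call this character \textbf{normalized}, and we call $a$ the \textbf{weight} of $L$. Sections of $L$ are then $O(e^{au})$. The weight is a proper pluriharmonic homomorphism $P\to\R$.

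We say that $X$ is \textbf{dense} if no proper closed complex Lie subgroup of $\C^g$ contains $\ell(\Gamma)$. Finite coverings of a dense manifold are dense. For $g=1$, density means that $\ell$ is injective on $\Gamma$.

\begin{Lemma}\label{lem:dense}
\begin{enumerate}
\item If $X$ is dense, a $\Gamma$-invariant analytic subset of $\C^g$ is empty or equal to $\C^g$.
\item Let $X$ be dense, let $B$ be a compact complex manifold and let $J\subset P\times B$ be analytic. If the weight omits a value on $J$, then $J$ projects onto a discrete subset of $P$.
\item In general, there is a holomorphic submersion $\pi:X\to B$ onto a complex torus whose fibers are admissible and dense.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The translations preserving an analytic set form a closed complex subgroup.

(ii) If the weight were non-constant on an irreducible component of $J$, its image would be open and closed in $\R$. So it is constant on each component, and the components are compact. It remains to see that compact analytic subsets of $P$ are finite. If not, the Albanese map of a desingularization gives a compact complex subtorus of $P$ of positive dimension. It lies in the maximal compact subgroup, whose Lie algebra has the image of $\overline H$ as its largest complex subspace. Thus there is a complex subspace $0\neq\Lambda\subset(\C^g)^*$ such that $\mathrm{Re}(\Lambda\circ\ell)$ is a rational subspace of $\Gamma^*_\R$. Then $\ell(\Gamma)$ has discrete image in $\C^g/\Lambda^\perp$, which contradicts density.

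(iii) Let $S$ be the identity component of the smallest closed complex subgroup containing $\ell(\Gamma)$, and let $g'=\dim S$. That subgroup is $S+\ell(\Gamma)$, and we let $B$ be the quotient of $\C^g$ by it. The fibers of $\pi$ are the quotients $\alpha^{-1}(z+S)/\Gamma'$, where $\Gamma'=\Gamma\cap\ell^{-1}(S)$ has rank $2g'+1$. They are admissible. If a closed complex subgroup $S'\subset S$ contains $\ell(\Gamma')$, then $S'+\ell(\Gamma)$ is closed, so $S'=S$ by minimality.
\end{proof}

On finite coverings and on the fibers of $\pi$ we keep the same $h$ and $u$.

\subsection{Equivariant vector bundles}

Write $\Gamma=\Gamma_1\oplus\Z\gamma_0$ with $\ell(\Gamma_1)$ a lattice, and let $A=\C^g/\ell(\Gamma_1)$. Let $V$ be a $\Gamma$-equivariant holomorphic vector bundle on $\C^g$. We say that $V$ is \textbf{pure of weight} $s$ if the maps $\gamma^*:V_{z+\ell(\gamma)}\to V_z$ multiply all norms by $e^{sh(\gamma)+o(|h(\gamma)|)}$, uniformly as long as $z$ and $z+\ell(\gamma)$ stay in a compact set. The next lemma is a variant of Matsushima's theorem on homogeneous bundles \cite{Mat}.

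\begin{Lemma}\label{lem:bundles}
\begin{enumerate}
\item $V$ is the direct sum of pure equivariant subbundles of distinct weights. This decomposition is compatible with equivariant morphisms and tensor products.
\item If $X$ is dense, $V$ has a frame in which $\Gamma$ and all equivariant endomorphisms act by constant matrices.
\end{enumerate}
\end{Lemma}

\begin{proof}
View $V$ as a bundle on $A$. The translations $t$ with $t^*V\cong V$ form a subgroup $A_V$ of $A$. On a dense Zariski open subset of its analytic Zariski closure, the spaces $\Hom(V,t^*V)$ form a vector bundle. There an isomorphism extends holomorphically to nearby points. So $A_V$ is open in its Zariski closure, and is a closed complex subgroup. Let $A'$ be its identity component and $\mathcal E=\End(V)$. The automorphisms of $V$ covering elements of $A'$ form a complex Lie group $\mathcal G$, which is an extension of $A'$ by $\mathcal E^\times$.

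Conjugation maps $A'$ holomorphically to the group of outer automorphisms of the algebra $\mathcal E$. That group is affine, so this map is trivial. Hence the centralizer $\mathcal Z$ of $\mathcal E$ in $\mathcal G$ surjects onto $A'$. The kernel is the group of units of the center of $\mathcal E$, which is connected and central. The commutator of $\mathcal Z$ induces a holomorphic map $A'\times A'\to\mathcal E$, so it is trivial. Thus $\mathcal Z$ is connected and abelian. Since $\pi_1(\mathcal Z)\to\pi_1(A')$ is onto, the maximal compact subgroup of $\mathcal Z$ surjects onto $A'$.

Some power of $\gamma_0$ lies in $\mathcal G$. It is therefore a commuting product $cb$, with $c$ in a compact group and $b\in\mathcal E^\times$. The eigenvalues of $b$ are constant on $A$. Grouping its generalized eigenbundles by modulus gives the decomposition in (i). It is characterized by growth rates, so it is invariant and has the stated compatibilities.

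If $X$ is dense, then $A'=A$ and $\gamma_0\in\mathcal G$. A linear section of $\mathrm{Lie}(\mathcal Z)\to\C^g$ lifts the translations to an action on $V$ that commutes with $\Gamma$ and $\mathcal E$. A frame invariant under this action proves (ii).
\end{proof}

\subsection{A normal form}

\begin{Definition}
A \textbf{filling} of $X$ is a complex manifold $\hX=\tX\sqcup\Sigma$ such that $\alpha$ extends to a submersion on $\hX$, the set $\Sigma$ is a holomorphic section of $\alpha$, and a sequence in $\tX$ along which $\alpha$ converges tends to $\Sigma$ if and only if $u\to-\infty$.
\end{Definition}

The action of $\Gamma$ extends to any filling, by the Riemann extension theorem. The following is a holomorphic form of the non-stationary Poincar\'e--Dulac theorem (compare \cite{GK}).

\begin{Proposition}\label{prop:normal}
If $X$ has a filling, then $X$ is a twisted Hopf manifold. If $X$ is also dense, it has constant type.
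\end{Proposition}

\begin{proof}
On $\hX/\Gamma_1$, the iterates of one of the maps $\phi=\gamma_0^{\pm1}$ converge to the compact set $\Sigma/\Gamma_1$, uniformly on compact sets. By the Cauchy estimates, the distance to this set decays like $\vartheta^n$ for some $\vartheta<1$. So, if $I$ is the ideal of $\Sigma$, the two weights of $I/I^2$ satisfy $0<a_1\leq a_2$.

Each $\OO/I^k$ is an equivariant vector bundle on $\C^g$, with graded pieces $\mathrm{Sym}^j(I/I^2)$. Its part $R_s$ of weight $s$ does not depend on $k$ once $ka_1>s$. The inclusion $R_s\subset\OO/I^k$ is an equivariant jet, along $\Sigma$, of a map $\hX\to R_s^*$ over $\C^g$. We claim that, for large $k$, it is the jet of a unique equivariant holomorphic map $e$.

Choose holomorphic representatives $e_i$ of the jet near $\Sigma/\Gamma_1$, over the sets of a finite open cover of $A$. Over a small ball of $A$, put
$$e=\lim_{n\to\infty}\phi^{-n}\circ e_{i(n)}\circ\phi^n,$$
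where the set of index $i(n)$ contains the $n$-th translate of the ball. The differences $e_i-e_j$ and $\phi^{-1}e_j\phi-e_i$ vanish to order $k$ along $\Sigma$. The norm of $\phi^{-n}$ on $R_s^*$ is at most $C^n$, with $C$ independent of $k$. If $C\vartheta^k<1$, the limit therefore exists, is independent of the choices, and is equivariant. The same estimate gives uniqueness.

Vector bundles on $\C^g$ are trivial. We choose frames as follows, and regard their elements as functions on $\hX$ by the claim.
\begin{itemize}
\item If $a_1=a_2$, let $(x,y)$ be a frame of $R_{a_1}$.
\item If $a_2/a_1\notin\Z$, let $x$ and $y$ be frames of the line bundles $R_{a_1}$ and $R_{a_2}$.
\item If $a_2=qa_1$ with $q\geq2$, then $R_{a_2}$ has rank two and contains $R_{a_1}^{\otimes q}$. Let $x$ be a frame of $R_{a_1}$ and $(x^q,y)$ a frame of $R_{a_2}$. By uniqueness, the function attached to $x^q$ is the $q$-th power of the function $x$.
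\end{itemize}
The map $(\alpha,x,y):\hX\to\C^g\times\C^2$ is equivariant for an action of the form given in Definition \ref{def:twisted}. It identifies $\Gamma_1$-invariant neighborhoods of $\Sigma$ and of $\C^g\times\{0\}$. On both sides $\phi$ attracts every point into these neighborhoods, so the map is a biholomorphism.

If $X$ is dense, take the frames of Lemma \ref{lem:bundles}(ii). In the third case, apply that lemma to $R_{a_1}^{\otimes q}\oplus R_{a_2}$, where the inclusion is an endomorphism, and extract a $q$-th root to get $x$.
\end{proof}

\section{Cohomology of flat line bundles}

\subsection{Growth on the leaves}

Fix a Hermitian metric on $X$ for which $\alpha$ is a Riemannian submersion. Composing an element of $\Gamma$ with horizontal transport over a bounded distance gives the following.
\begin{quote}
$(*)$ For every $(z,s)\in\C^g\times\R$ there is a uniformly bi-Lipschitz diffeomorphism $Y_z\to Y_0$ that carries $u-s$ to $u$, up to a uniformly bounded error.
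\end{quote}
Call $Y_z\cap\{|u-s|\leq1\}$ a \textbf{slab}. By $(*)$, all slabs are carried into one compact subset of $Y_0$. So there is a constant $r$ such that any two points of a slab are joined in $Y_z$ by a path of length at most $r$, and every loop in the slab contracts in $\{|u-s|\leq r\}$.

It follows that a leaf has exactly two ends, and hence the homology of $\Sph^3$. It also follows that the end $u\to-\infty$ is simply connected. Indeed, take a loop in $\{u<s\}$ with $s$ a regular value. Cut a disc bounding it along the level $s$, and cap off the resulting circles. This contracts the loop in $\{u\leq s+r\}$.

\begin{Lemma}\label{lem:liouville}
There is $\delta_0>0$ such that, on every leaf, a holomorphic function that is $O(e^{\delta_0|u|})$ is constant, and a holomorphic $2$-form that is $O(e^{\delta_0|u|})$ is zero.
\end{Lemma}

\begin{proof}
By the Schwarz lemma, there are constants $r'$ and $C$ such that a holomorphic map from $Y_z\cap\{|u-s|<r'\}$ to the unit disc sends the slab into a closed hyperbolic disc of radius $C$. Let $f$ be non-constant. We may assume that it vanishes at a point where $u=0$. Put $M(k)=\max_{|u|\leq k}|f|$ and $f_k=f/M(k+r')$.

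The function $f_k$ sends the levels $u=\pm k$ into two such discs. Their union is polynomially convex, so it contains $f_k(\{|u|\leq k\})$ by the maximum principle. Some path joins the two levels within $\{|u|\leq k\}$, so the discs meet. Their union contains $0$ and has hyperbolic diameter at most $4C$. Thus $M(k)\leq\vartheta M(k+r')$ with a uniform $\vartheta<1$, and $f$ grows at a definite exponential rate.

A holomorphic $2$-form $\varphi$ is closed, so $\varphi=d\beta$. Let $\rho_s=\rho(u-s)$, where $\rho$ increases from $0$ to $1$ on $[-1,1]$, and put $I(s)=\int d\rho_s\wedge\beta\wedge\bar\varphi$. Choose compact smooth domains $N\subset N'$ in $Y_0$ such that the interior of $N$ contains the images of all slabs and every loop of $N$ contracts in $N'$. Transport them to $Y_z$ by $(*)$.

On $N'$ the exact form $\varphi$ has a primitive $\beta'$ with $\|\beta'\|_{L^2}\leq C\|\varphi\|_{L^2}$. The closed form $\beta-\beta'$ is exact on $N$, so we may use $\beta'$ to compute $I(s)$. Hence $|I(s)|\leq C\int_{|u-s|\leq r''}|\varphi|^2$ for a uniform $r''\geq1$. Put $E(k)=\int_{|u|\leq k}|\varphi|^2$. Stokes' formula for $(\rho_{-k}-\rho_k)\beta\wedge\bar\varphi$ gives
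$$E(k-r'')\leq C\big(E(k+r'')-E(k-r'')\big).$$
So $E$ grows at a definite exponential rate unless $\varphi=0$.
\end{proof}

\subsection{A vanishing theorem}

\begin{TheoremLetter}\label{thm:connes}
(Connes \cite{Con}) Consider a foliation of a compact manifold by complex manifolds, without holonomy, with tangent bundle $F$ and a closed transverse volume form $\eta$. Let $\DD^\pm$ be the two halves of the operator $\db+\db^*$ along the leaves, with coefficients in a leafwise holomorphic Hermitian bundle $L$. Their $L^2$-kernels have finite average dimensions, whose difference is $\int\mathrm{Td}(F)\,\mathrm{ch}(L)\,\eta$. An average dimension is zero exactly when the kernel vanishes on almost every leaf.
\end{TheoremLetter}

\begin{Proposition}\label{prop:vanishing}
If $L\in P$ has weight $\delta=\delta_0/2$, then $H^\bullet(X,L)=0$.
\end{Proposition}

\begin{proof}
Give $L$ the metric $|f|^2e^{-2\delta u}$. Let $F=\bigcap\ker\omega_j$ and $\eta=\prod i\omega_j\wedge\bar\omega_j$.

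\textbf{Step 1: $\DD^+$ is uniformly bounded below on the leaves.} By orthogonality and the Hodge star, it suffices to prove $\|f\|\leq C\|\db f\|$ for compactly supported sections of $L$, and for compactly supported $(2,0)$-forms with values in $L^{-1}$. Suppose that $f_k\neq0$ and $\|\db f_k\|\leq\|f_k\|/k$. Averaging over $s\in\R$ gives numbers $s_k$ with
$$\int\big(|f_k|^2+k^2|\db f_k|^2\big)e^{-\delta|u-s_k|}\leq C\int_{|u-s_k|\leq1}|f_k|^2,$$
where the norms include the metric of $L^{\pm1}$. Using $\Gamma$, we may assume that $s_k$ and the parameter $z_k$ of the leaf are bounded. Normalize the integral on the right to $1$. By ellipticity, a subsequence converges to a non-zero holomorphic $f$ on some leaf, with $\int|f|^2e^{-\delta|u|}<\infty$. As a function or a $2$-form, $f$ is then $O(e^{3\delta|u|/2})$. By Lemma \ref{lem:liouville} it is a non-zero constant function. But then the integral diverges as $u\to-\infty$.

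\textbf{Step 2: the index is zero.} Since $\pi_2(X)=0$, the group $H^2(X,\R)$ is generated by products of classes of degree one. So $c_1(F)^2\eta$ comes from $\Lambda^{2g+4}\Gamma^*_\R=0$.

Next, approximate the real and imaginary parts of the $\omega_j$ by closed forms with rational periods. These define a fibration over $\T^{2g}$ whose vertical bundle is isomorphic to $F$ as an oriented real bundle. The components of its fibers are closed $4$-manifolds with $\pi_1=\Z$ and $\pi_2=0$, so their Euler characteristic is zero. In the limit we get $\int c_2(F)\eta=0$.

If $\ell$ is injective, the $Y_z$ are the leaves of $F$. Otherwise the leaves of $F$ are compact cyclic quotients of the $Y_z$, and the bound of Step 1 passes to them by cutting off periodic sections. In both cases, Theorem \ref{thm:connes} shows that $\DD^+$ is invertible on almost every leaf. Its adjoint $\DD^-$ has the same lower bound there. We integrate this bound over the leaves, after cutting off lifted sections on large balls of $\tX$ if the leaves are not compact. As $\Gamma$ is abelian, the cut-off errors are negligible. For $\DD=\DD^+\oplus\DD^-$ we obtain
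$$\|\DD\varphi\|_{L^2(X)}\geq c\,\|\varphi\|_{L^2(X)}$$
for all smooth sections $\varphi$ of $\Lambda^{0,\bullet}F^*\otimes L$, with $c>0$.

\textbf{Step 3: the adiabatic limit.} The metric splits the bundle of $(0,\bullet)$-forms on $X$ as $\Lambda^\bullet(\bar\omega_1,\dots,\bar\omega_g)\otimes\Lambda^{0,\bullet}F^*$. Write $\db=d_0+d_1+d_2$, where $d_i$ raises the first degree by $i$. Then $d_0$ is the operator along the leaves, $d_2$ has order zero, and $d_1=\sum\bar\omega_j\wedge\nabla_j$. Here $\nabla_j$ is, up to order zero, the derivative along the horizontal lift of $\partial/\partial\bar z_j$. Rescaling the $\bar\omega_j$ conjugates $\db$ to $d_0+\varepsilon d_1+\varepsilon^2d_2$.

Put $\DD_i=d_i+d_i^*$. Exterior and interior products by the $\bar\omega_j$ anticommute with $\DD_0$, and the horizontal lifts preserve the foliation. So $\DD_0\DD_1+\DD_1\DD_0$ has order at most one and differentiates only along the leaves. By the elliptic estimate along the leaves and Step 2, it is bounded by $C\|\DD_0\varphi\|$. Therefore
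$$\|(\DD_0+\varepsilon\DD_1)\varphi\|^2\geq(1-C\varepsilon/c)\|\DD_0\varphi\|^2 .$$
Thus $\DD_0+\varepsilon\DD_1+\varepsilon^2\DD_2$ is injective for small $\varepsilon>0$, and Hodge theory gives the result.
\end{proof}

\subsection{The dense case}\label{sec:tame}

In this section $X$ is dense. We use two standard results.

\begin{TheoremLetter}\label{thm:complex}
\begin{enumerate}
\item (Grauert, see \cite[Chapter III]{BS}) Consider a proper holomorphic map and a coherent sheaf that is flat over the base. Locally on the base, its cohomology is computed by a bounded complex of finite free modules, compatibly with base change. One may assume that the differentials vanish at a given point.
\item (Peskine--Szpiro \cite{PS}) Over a regular local ring of dimension $n$, consider a bounded complex of finite free modules that starts in degree $i$ and has cohomology of finite length. Then it is exact in degrees less than $i+n$.
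\end{enumerate}
\end{TheoremLetter}

For a coherent sheaf $\FF$ on $X$, the set $J(\FF)=\{L\in P:\ H^\bullet(X,\FF\otimes L)\neq0\}$ is analytic. We call $\FF$ \textbf{tame} if $J(\FF)$ is discrete. Tameness is preserved by twisting with elements of $P$. If two terms of a short exact sequence are tame, so is the third. By Proposition \ref{prop:vanishing} and Lemma \ref{lem:dense}(ii), the sheaf $\OO$ is tame. Since $\dim P=g+1$, Theorem \ref{thm:complex} gives the following.
\begin{quote}
$(**)$ If $\FF$ is tame and $H^\bullet(X,\FF)$ is concentrated in $g+1$ consecutive degrees, then $H^\bullet(X,\FF)=0$.
\end{quote}
In particular, if $\dim Z\leq g$ and $\OO_Z$ is tame, then $Z$ is empty.

Fix closed forms $\theta_0,\dots,\theta_g$ whose classes span a complement of $H$ in $\Gamma^*_\C$. The characters $\chi\exp(\sum v_j\theta_j)$ give coordinates $v_0,\dots,v_g$ on $P$ near any point.

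\begin{Lemma}\label{lem:ring}
Let $Z$ be either $X$, or a smooth connected hypersurface such that $\OO_Z$ is tame and $\pi_1(Z)\to\Gamma$ is onto. Then the cup product $\Lambda^\bullet T\to H^\bullet(Z,\OO)$ is an isomorphism. Moreover, $\mathrm{Pic}(X)=P$ and $K$ has non-zero weight.
\end{Lemma}

\begin{proof}
The space $\Gamma^*_\C$ injects into $H^1(Z,\C)$. So the kernel of $\Gamma^*_\C\to H^1(Z,\OO)$ meets its conjugate trivially. It contains $H$, hence equals $H$. Also $H^{g+2}(Z,\OO)=0$. For $Z=X$ this follows from Serre duality and Lemma \ref{lem:liouville}, because a section of $K$ gives bounded holomorphic $2$-forms on the leaves.

Near the trivial bundle, the cohomology of the family of flat bundles on $Z$ is computed by the Dolbeault complex with differential $\db+\sum v_j\theta_j^{0,1}\wedge$. The Koszul complex of $(v_0,\dots,v_g)$ on $\Lambda^\bullet T$ maps into it. The cone of this map is represented by a bounded complex of finite free modules, and has cohomology of finite length. By the previous paragraph, its fiber at $v=0$ has cohomology only in degrees $1,\dots,g+1$. By Theorem \ref{thm:complex}(ii) the cone is exact, which proves the first assertion.

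In particular $\mathrm{Pic}^0(X)=P$. Let $c\in H^2(X,\Z)=\Lambda^2\Gamma^*$ be the class of a line bundle. It vanishes in $\Lambda^2T$, so it lies in $H\wedge\Gamma^*_\C$. Being real, it lies in $H\wedge\overline H$. Thus $c$ is the pullback by $\ell$ of a real $(1,1)$-form on $\C^g$, whose kernel $S$ is a complex subspace. The subspace $\ell^{-1}(S)=\ker c$ is rational, so $\ell(\Gamma)$ is discrete in $\C^g/S$. By density $c=0$.

Finally, if $K$ had weight zero, the leaves would carry bounded non-zero holomorphic $2$-forms.
\end{proof}

Let $\Omega^\bullet$ be the holomorphic de Rham complex along the leaves. We have $\Omega^2\cong K$.

\begin{Lemma}\label{lem:derham}
\begin{enumerate}
\item If $L\in P$ has non-zero weight, the hypercohomology of $\Omega^\bullet\otimes L$ vanishes.
\item Distinct prime divisors of $X$ are disjoint. For any $L\in P$, a section of $\Omega^1\otimes L$ whose zero set has codimension at least two vanishes nowhere.
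\end{enumerate}
\end{Lemma}

\begin{proof}
(i) On $\tX$, the complex $\Omega^\bullet$ resolves $\alpha^{-1}\OO$, whose cohomology is $\OO(\C^g)\otimes H^\bullet(\Sph^3)$. The group $\Gamma$ acts on the second factor by signs. So it suffices to show that $H^\bullet(\Gamma,\OO(\C^g)\otimes\chi)=0$ when $\chi$ has non-zero weight. This cohomology is computed on the torus $\Gamma_\R/\Gamma$ by twisted smooth forms modulo the ideal of the $dz_j$. Fourier series decompose that complex into the complexes $(\Lambda^\bullet T,v\wedge)$, where $v$ runs over a coset of $2i\pi\Gamma^*$ in $T$. The coset is discrete and avoids $0$. So these complexes have uniformly bounded contracting homotopies.

(ii) The sheaves $\OO$ and $K$ are tame. By (i), the weight takes only countably many values on $J(\Omega^1)$, so $\Omega^1$ is tame. In both situations we therefore have a section of a tame bundle of rank two whose zero scheme $Z$ has codimension at least two. The Koszul resolution shows that $\OO_Z$ is tame. Hence $Z$ is empty.
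\end{proof}

Non-diagonal actions do not have enough eigenfunctions, so we also need generalized ones. Let $N_k=\C[v]/(v_0^k,\dots,v_g^k)$. Let $U_k$ be the flat unipotent bundle with fiber $N_k$ on which $\gamma$ acts by $\exp(\sum v_j\theta_j(\gamma))$. The invariant vector $m_k=(v_0\cdots v_g)^{k-1}$ defines an inclusion $\OO\subset U_k$.

\begin{Lemma}\label{lem:unipotent}
Let $L\in P$ satisfy $H^{g+2}(X,L)=0$. Then the complex of Theorem \ref{thm:complex}(i) at $L$ has a single cohomology module $M$, in degree $g+1$. If all the $v_j^{k-1}$ annihilate $M$, then $h^0(X,L\otimes U_k)=\dim M$, and the map $H^1(X,L)\to H^1(X,L\otimes U_k)$ is zero.
\end{Lemma}

\begin{proof}
The complex lies in degrees $0,\dots,g+1$, so the first assertion is Theorem \ref{thm:complex}(ii). By base change, $H^i(X,L\otimes U_k)=\mathrm{Tor}_{g+1-i}(M,N_k)$. This is the $i$-th Koszul cohomology of $(v_0^k,\dots,v_g^k)$ on $M$. In degree one, the map induced by $N_1\subset N_k$ multiplies the $j$-th component by $v_j^{k-1}$.
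\end{proof}

\section{Uniformization}\label{sec:unif}

\subsection{Existence of a divisor}

\begin{Proposition}\label{prop:divisor}
A dense admissible manifold contains a hypersurface.
\end{Proposition}

\begin{proof}
Assume that it does not. Then non-trivial line bundles have no sections. By Serre duality and $(**)$, all the cohomology of $K^{-1}$ and of $K^2$ vanishes. By Lemma \ref{lem:derham}(i), the map
$$d:H^0(X,\Omega^1\otimes K^{-1})\longrightarrow H^0(X,\Omega^2\otimes K^{-1})=\C$$
is then an isomorphism. We obtain a twisted form $\varphi$ such that $d\varphi$ vanishes nowhere. By Lemma \ref{lem:derham}(ii), $\varphi$ vanishes nowhere either. It spans a subbundle of $\Omega^1$ isomorphic to $K$.

Locally there are coordinates $(z,p_i,w_i)$ with $\varphi=p_i\,dw_i$ along the leaves. The function $w_j$ depends only on $(z,w_i)$, and the vector field $\xi=p_i\partial_{p_i}$ is global. The Schwarzian derivatives $\{w_j,w_i\}\,dw_i^2$ form a cocycle with values in $K^2$. It is the coboundary of a cochain $(b_i\,dw_i^2)$. The sections $\xi(b_i)\,dw_i^2$ glue to a section of $K^2$, so they vanish, and $b_i$ depends only on $(z,w_i)$. Solving the Schwarzian equations, we can choose the $w_i$ so that they differ by M\"obius maps with coefficients holomorphic in $z$.

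The span over $\alpha^{-1}\OO$ of the functions $p_i,\ p_iw_i,\ p_iw_i^2$ is now independent of the chart. Since the leaves are simply connected, continuation along them turns this span into an equivariant vector bundle of rank three on $\C^g$, contained in $\alpha_*\OO$. By Lemma \ref{lem:bundles}(ii), it has a section $f\neq0$ that is an eigenvector of $\Gamma$. This function has no zeros, so $df/f\in H$ and $f$ is constant on the leaves. This contradicts $\xi(f)=f$.
\end{proof}

\subsection{Uniformization in the dense case}

\begin{TheoremLetter}\label{thm:mumford}
(Mumford \cite{Mum}) A point of a normal complex surface with trivial local fundamental group is smooth.
\end{TheoremLetter}

\begin{Proposition}\label{prop:densecase}
A dense admissible manifold is a twisted Hopf manifold of constant type.
\end{Proposition}

\begin{proof}
By Proposition \ref{prop:normal} it suffices to construct a filling. For this we may replace $X$ by a finite covering.

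\textbf{Step 1: a smooth divisor.} Let $D=\{f=0\}$ be a prime divisor, where $f$ is a section of $\OO(D)\in P$. By Lemma \ref{lem:dense}(i), its preimage $\widetilde D$ in $\tX$ contains no leaf. So, by Lemma \ref{lem:liouville}, the weight $a$ of $\OO(D)$ satisfies $|a|>\delta_0$. We choose the sign of $h$ so that $a>0$.

A bundle of weight $-b<0$ then has no section $f'\neq0$. Otherwise $b\log|f|+a\log|f'|$ would be a non-constant plurisubharmonic function on $X$.

The differential of $f$ along the leaves is a section of $\Omega^1(D)$. It does not vanish identically on $D$, since $\widetilde D$ contains no leaf. By Lemma \ref{lem:derham}(ii), the divisorial part of its zero set is disjoint from $D$. After dividing by that part, the same lemma shows that there are no other zeros. So $D$ is smooth and transverse to the leaves.

If $\pi_1(D)\to\Gamma$ is not onto, then $D$ splits in some finite covering into several components. The deck group permutes them, so they have equal weights, at most $a/2$. Since these weights exceed $\delta_0$, this can happen only finitely many times. We may thus assume that $\pi_1(D)\to\Gamma$ is onto. Then $\widetilde D$ is connected, and it is a smooth bundle over $\C^g$ with connected non-compact fibers.

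\textbf{Step 2: a second function.} By Lemma \ref{lem:ring}, the restriction $H^\bullet(X,\OO)\to H^\bullet(D,\OO)$ is an isomorphism. Hence $H^\bullet(X,\OO(-D))=0$, and by Serre duality $K(D)$ is not trivial.

On the other hand $H^{g+1}(D,\OO)\neq0$, so $K_D=K(D)|_D$ has a non-zero section. Its zero scheme has dimension at most $g$ and a tame structure sheaf, so it is empty. If $K(D)$ had weight zero, this section would be a constant function on $\widetilde D$ by the maximum principle. The character of $K(D)$ would then be trivial, which we have excluded.

Consequently some positive or negative power $L$ of $K(D)$ has arbitrarily large weight, and has a nowhere vanishing section on $D$. For large weight, $H^{g+2}(X,L(-D))=0$ by Step 1 and Serre duality. The obstruction to extending the section lies in $H^1(X,L(-D))$. By Lemma \ref{lem:unipotent} it vanishes after tensoring with $U_k$, for large $k$. We obtain a section $\mathbf y$ of $L\otimes U_k$ with no zero on $D$.

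\textbf{Step 3: the filling.} Regard $\Phi=(f,\mathbf y)$ as a holomorphic map $\tX\to\C^N\setminus\{0\}$. It is equivariant for a linear representation all of whose weights are positive. By cocompactness, $|\Phi|$ tends to $0$ as $u\to-\infty$ and to $\infty$ as $u\to+\infty$, locally uniformly in $z$. So
$$(\alpha,\Phi):\tX\longrightarrow\C^g\times(\C^N\setminus\{0\})$$
is proper. On each leaf $Y$, the map $\mathbf y$ is non-constant on $\widetilde D\cap Y$, where $f$ has a simple zero. So $\Phi|_Y$ has generic rank two. A compact curve contracted by it would have negative self-intersection, which is impossible because $H_2(Y)=0$. Thus $(\alpha,\Phi)$ is finite.

Its image has dimension $g+2$ and its branch divisor has dimension $g+1$. By the Remmert--Stein theorem, both extend across $\C^g\times\{0\}$. By the extension theorem for finite coverings \cite{GR}, $\tX$ is the complement of a set $\Sigma$ in a normal space $\hX$ that is finite over the closure of the image. The set $\Sigma$ is finite over $\C^g$, and $\Gamma$ acts on $\hX$.

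Almost every fiber of a holomorphic map from a normal space to a manifold is normal \cite{Man}. A normal fiber of $\hX\to\C^g$ is obtained from $Y_z$ by adding one point at the end $u\to-\infty$. That end is simply connected, so the fiber is smooth by Theorem \ref{thm:mumford}. The points of $\hX$ where $\alpha$ is not smooth form an analytic subset of $\Sigma$. Its image in $\C^g$ is analytic, invariant and different from $\C^g$, hence empty. Every fiber is therefore smooth and meets $\Sigma$ exactly once. So $\hX$ is a filling.
\end{proof}

\subsection{Uniformization in the general case}

\begin{Theorem}\label{thm:unif}
Every admissible manifold is a twisted Hopf manifold.
\end{Theorem}

\begin{proof}
Let $\pi:X\to B$ be as in Lemma \ref{lem:dense}(iii). Its fibers $X_b$ have dimension $g'+2$ and share the same group $P'$ of flat line bundles. By Proposition \ref{prop:densecase} they have constant type. In particular, every leaf is biholomorphic to $W$. Fix $z_0\in\C^g$, lying over $b_0\in B$. Take coordinates $x,y$ on the universal covering of $X_{b_0}$ as in Section \ref{sec:def}, and choose the sign of $h$ so that their weights are positive. We will extend them to nearby leaves.

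First, $x$ and $y$ are components of sections of bundles $L\otimes U_k$, with $L$ of positive weight and any $k\geq2$. This is clear for eigenfunctions. Otherwise $y\circ\gamma=\chi(\gamma)(y+\theta(\gamma)x^q)$, where $\chi$ is the character of $x^q$ and $\theta$ is additive. After adding $\lambda(z)x^q$ to $y$, with $\lambda$ linear, we have $\theta=\sum c_j\theta_j$. Then $y\,m_k+x^q\sum c_jm_k/v_j$ is such a section.

Next, by Proposition \ref{prop:vanishing} and Lemma \ref{lem:dense}(ii), the set $\{(L,b):\ H^\bullet(X_b,L)\neq0\}$ has discrete projection to $P'$. Let $L$ have positive weight. The canonical bundle of $X_{b_0}$ has negative weight, so $H^{g'+2}(X_{b_0},L)=0$. Near $(L,b_0)\in P'\times B$, the complex of Theorem \ref{thm:complex}(i) therefore lies in degrees $0,\dots,g'+1$. Its top cohomology $\mathcal M$ is supported on $\{L\}\times B$.

By Lemma \ref{lem:unipotent}, the restriction of this complex to each $P'\times\{b\}$ is exact below the top degree. So $\mathcal M$ is flat over $B$, and is a vector bundle near $b_0$. For large $k$, the same lemma shows that $h^0(X_b,L\otimes U_k)=\dim\mathcal M_b$ does not depend on $b$. Hence all sections extend to nearby fibers.

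We have thus extended $x$ and $y$ to $\alpha^{-1}(U)$, for a ball $U$ around $z_0$, and the extensions tend to $0$ as $u\to-\infty$. On a nearby leaf $Y_z\cong W$, this end must then be the puncture, and $x,y$ extend over it with value $0$.

After shrinking $U$, the map $(\alpha,x,y)$ is an embedding near the unit sphere of $Y_{z_0}$. We get a sphere in each $Y_z$, which separates the two ends and is mapped bijectively onto the unit sphere. It bounds a domain in $\C^2\supset Y_z$. The map $(x,y)$ from this domain to the unit ball is proper of degree one, hence biholomorphic. So $(\alpha,x,y)$ identifies the negative end of $\alpha^{-1}(U)$ with the product of $U$ and a punctured ball.

Our choice of sign is therefore locally constant on $\C^g$, hence constant. The local fillings glue by the Riemann extension theorem, and Proposition \ref{prop:normal} applies.
\end{proof}

\section{Deformations in the large}

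\subsection{Small deformations}

\begin{Proposition}\label{prop:open}
In every dimension, small deformations of a twisted Hopf manifold are twisted Hopf manifolds.
\end{Proposition}

\begin{proof}
Let $\pi:X\to B$ be as above. By Lemma \ref{lem:ring}, $R^1\pi_*\OO$ is trivial of rank $g'+1$. Since $\dim B=g-g'$, the Leray spectral sequence gives $h^1(X,\OO)\leq g+1$. This inequality persists on nearby fibers $X_t$, which therefore have $g$ independent closed holomorphic $1$-forms. As $t\to0$, orthonormal bases of such forms converge along subsequences to bases of $H$. So the forms are pointwise independent for small $t$, and Theorem \ref{thm:unif} applies.
\end{proof}

\begin{Theorem}\label{thm:closed}
Let $(X_t)$ be a holomorphic family of compact complex threefolds over a disc. If one fiber is a twisted Hopf manifold, then all fibers are.
\end{Theorem}

The proof takes the next two subsections. By Proposition \ref{prop:open}, the closed relative holomorphic $1$-forms define a line bundle on the disc. A generator gives a form $\omega_t\not\equiv0$ on each fiber. The set of $t$ for which $\omega_t$ has a zero is a proper analytic subset of the disc. We may therefore assume that $X_t$ is twisted Hopf for $t\neq0$, and by Theorem \ref{thm:unif} we must show that $\omega_0$ has no zero.

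The objects $\alpha,h,u$ and the weights are defined on $X_0$ as in Section \ref{sec:adm}, and we use the same $h$ and $u$ for small $t$. The periods $\ell_t$ are holomorphic in $t$, so one of the following holds.
\begin{itemize}
\item[(A)] $\ell_t$ is injective for all but countably many $t$. The corresponding $X_t$, $t\neq0$, have constant type by Proposition \ref{prop:densecase}. By \eqref{eq:fields} and semicontinuity, $H^0(X_0,K^{-1})\neq0$.
\item[(B)] Some primitive $\gamma_0\in\Gamma$ satisfies $\ell_t(\gamma_0)=0$ for all $t$.
\end{itemize}

\subsection{Limits with non-discrete periods}

Assume that $\ell_0$ is injective. We are then in case (A). Choose $t_k\to0$ such that $X_{t_k}$ has constant type.

\begin{Lemma}\label{lem:limit}
The manifold $X_0$ carries a non-zero section $f$ of a flat line bundle of non-zero weight, and a three-dimensional abelian Lie algebra $\mathfrak a$ of holomorphic vector fields, such that $\xi(f)/f$ is constant for every $\xi\in\mathfrak a$.
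\end{Lemma}

\begin{proof}
We first bound the weights $\kappa_k$ of $K^{-1}$ on $X_{t_k}$. This bundle is smoothly trivial on the family, and is given by operators $\db_t+\beta_t$ with $\beta_t$ bounded. Its flatness on $X_{t_k}$ means that
$$\beta_{t_k}=(\kappa_k\,du+i\mu_k)^{0,1}+\db_{t_k}\psi_k,$$
where $\psi_k$ is a smooth function and $\mu_k$ lies in a fixed space of closed real forms representing $H^1(X_0,\R)$.

Suppose that $(\kappa_k,\mu_k)$ is unbounded, and divide by its norm. The elliptic estimate for $\db_t$ on functions of mean zero is uniform in $t$. In the limit we get a non-zero class $[\kappa\,du+i\mu]$ that vanishes in $H^1(X_0,\OO)$. It equals $c[\omega_0]$ with $c\neq0$. Taking real parts gives $\kappa h=\mathrm{Re}(c\ell_0)$, which is impossible.

The coordinate $x$ of $X_{t_k}$ has weight between $0$ and $\kappa_k$, so its normalized characters stay in a compact set. After rescaling and passing to a subsequence, these sections converge to a non-zero section $f$ of a flat bundle on $X_0$. Like them, $f$ has zeros, so its weight is non-zero by the maximum principle. Let $\mathfrak a$ be a limit of the algebras \eqref{eq:fields}, obtained by taking limits of orthonormal bases.
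\end{proof}

Let $\mathcal N$ be the span, over the field $\C(X_0)$ of meromorphic functions, of the differentials of meromorphic functions. The next argument is of the type introduced by Ax \cite{Ax}.

\begin{Lemma}\label{lem:ax}
The forms $\omega_0$ and $df/f$ are linearly independent over $\C(X_0)$ modulo $\mathcal N$.
\end{Lemma}

\begin{proof}
Let $Z$ be a smooth projective model of $\C(X_0)$. Elements of $\mathcal N$ are pullbacks of rational forms on $Z$. Holomorphic $1$-forms on $Z$ pull back to multiples of $\omega_0$. If there were a non-zero one, then $b_1(Z)=2$ and the periods of $\omega_0$ would be discrete. So $b_1(Z)=0$.

The rational first homology of the complement of a divisor in $Z$ is therefore generated by meridians. Hence a closed form in $\mathcal N$ with integer residues has all its periods in $2i\pi\mathbb Q$. In particular $\omega_0\notin\mathcal N$.

Suppose that $df/f-\psi\omega_0\in\mathcal N$. Differentiating gives $d\psi\wedge\omega_0\in\Lambda^2\mathcal N$, so $\psi$ is constant. If $a$ is the weight of $f$, the real parts of the periods now give $ah=\mathrm{Re}(\psi\ell_0)$. This contradicts $a\neq0$.
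\end{proof}

For $\xi\in\mathfrak a$, the function $\omega_0(\xi)$ is constant. Suppose that all these constants are zero. Then two linearly independent elements $\xi_1,\xi_2\in\mathfrak a$ are annihilated by both $\omega_0$ and $df/f$. Independence over $\C(X_0)$ is the same as independence at a general point, by Cramer's rule. So $\xi_2=\psi\xi_1$ with $\psi$ meromorphic and non-constant. Since the fields commute, $d\psi(\xi_1)=0$. By Lemma \ref{lem:ax}, three independent forms then annihilate $\xi_1$, which is absurd.

Thus $\omega_0(\xi)=1$ for some $\xi\in\mathfrak a$, and $\omega_0$ has no zero.

\subsection{Limits with discrete periods}

Assume now that $\ker\ell_0=\Z\gamma_0$. Then $X_0$ maps onto the elliptic curve $E=\C/\ell_0(\Gamma)$. Let $X'=\tX_0/\langle\gamma_0\rangle$, and let $S_z=Y_z/\langle\gamma_0\rangle$ be the fibers of the proper map $X'\to\C$.

\begin{TheoremLetter}\label{thm:kodaira}
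(Kodaira \cite{Kod2}) Consider a compact complex surface with $b_1=1$, $b_2=0$ and Kodaira dimension $-\infty$ that contains a curve. Its universal covering is $W$, and its fundamental group has a central subgroup of finite index generated by a contraction.
\end{TheoremLetter}

\begin{Lemma}\label{lem:fibres}
Every $Y_z$ is reduced and irreducible, and $H_1(S_z,\Z)=\Z\gamma_0$. The general fiber $S$ is a primary Hopf surface.
\end{Lemma}

\begin{proof}
The first part is a standard argument (compare \cite{LMW}). The group $H_\bullet(X',S;\Z)$ is the direct sum of the groups of vanishing cycles at the critical values. By periodicity, each summand occurs infinitely often. But the total group is finitely generated, because $\tX_0$ is homotopy equivalent to $\Sph^3$. So all summands vanish, and every inclusion $S_z\subset X'$ is an isomorphism on integral homology.

In degree four, this shows that $S_z$ is reduced and irreducible. The same holds in all finite cyclic coverings of $X'$, so $Y_z$ is irreducible. We also get $b_1(S)=1$ and $b_2(S)=0$, and all the corresponding cyclic coverings of $S$ have $H_1=\Z$.

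In case (B), $S$ deforms to a fiber of $X_t\to\C/\ell_t(\Gamma)$. So it is diffeomorphic to $\Sph^1\times\Sph^3$, and Theorem \ref{thm:unif} with $g=0$ applies.

In case (A), $S$ has an effective anticanonical divisor. It is non-empty because $b_2(S)=0$, so Theorem \ref{thm:kodaira} applies. The kernel $G$ of $\pi_1(S)\to\Z$ is finite. Some cyclic covering of $S$ has fundamental group $G\times\Z$, so $G$ is perfect. Suppose that $G\neq1$. Then it acts faithfully and irreducibly on $T_0\C^2$, through $\mathrm{SL}(2,\C)$. The central contraction therefore has scalar linear part.

The anticanonical section extends to an invariant bivector field on $\C^2$. Its term of lowest order must be $Q\,\partial_x\wedge\partial_y$, with $Q\neq0$ a $G$-invariant quadratic form. But the stabilizer of $Q$ in $\mathrm{SL}(2,\C)$ is abelian. Hence $G=1$.
\end{proof}

Consider the pairs $(\nu,z)\in\C^*\times E$ such that $Y_z$ carries a non-zero holomorphic eigenfunction of $\gamma_0$ with eigenvalue $\nu$. They form an analytic set. By the maximum principle, it contains no pair with $|\nu|=1$ and $\nu\neq1$. So its projection to $\C^*$ is discrete.

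It follows that uncountably many smooth fibers have the same pair $(\lambda,\mu)$ of eigenvalues of $\gamma_0$ at the origin of $\C^2$. We call these fibers \textbf{typical}, and we order the pair so that $\big|\log|\lambda|\big|\leq\big|\log|\mu|\big|$. The pair is \textbf{resonant} if $\mu=\lambda^q$ for some integer $q\geq1$.

Let $\mathcal R_\nu\subset\alpha_*\OO$ be the kernel of $(\gamma_0^*-\nu)^2$. It is the direct image of a flat bundle on $X'$, so it is a vector bundle on $\C$. Its fiber at $z$ injects into the kernel of the same operator on $Y_z$, with equality outside a discrete set.

In the non-resonant case, let $x$ and $y$ be frames of the line bundles $\mathcal R_\lambda$ and $\mathcal R_\mu$. In the resonant case, let $x$ be a nowhere vanishing section of $\mathcal R_\lambda$ that is an eigenfunction, and complete $x^q$ to a frame $(x^q,y)$ of $\mathcal R_\mu$. In both cases $(x,y)$ is a system of coordinates on all but countably many typical fibers. So the divisor of $dz\wedge dx\wedge dy$ on $X'$ is a sum of fibers $\sum k_cS_c$. It suffices to prove that every $k_c$ is zero, since $dz$ then has no zero.

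\textbf{The non-resonant case.} The expression
$$\sigma=\frac{xy}{dz\wedge dx\wedge dy}$$
does not depend on the frames, so it is a meromorphic section of $K^{-1}$ on $X_0$. It has a pole of order exactly $k_c$ along $S_c$.

There is also a holomorphic section $s\neq0$ of $K^{-1}$. We know this in case (A). In case (B), the eigenvalues vary continuously in families of Hopf surfaces \cite{Weh}, so they are non-resonant on $X_t$ for small $t$. The map $F_{\gamma_0}(z)$ of $X_t$ has constant eigenvalues, so it can be diagonalized holomorphically in $z$. The formula for $\sigma$ then gives a holomorphic section on $X_t$, and semicontinuity gives $s$.

A typical fiber has only one anticanonical section up to a constant. So $s/\sigma$ is a meromorphic function on $E$. It has no poles, and it vanishes to order at least $k_c$ at $c$. Hence it is a non-zero constant and every $k_c$ is zero.

\textbf{The resonant case.} Suppose that $k_c>0$. Then $dx\wedge dy=0$ on $Y_c$. The forms $dx/x$ and $d(y/x^q)$ are invariant under $\gamma_0$. On a desingularization of $S_c$ they satisfy
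$$d(y/x^q)=\psi\,dx/x$$
for some meromorphic function $\psi$. The function $x$ has zeros on the typical fibers, hence on $S_c$ by properness. So the residues of $dx/x$ are non-negative and not all zero.

If $\psi$ is constant, taking residues gives $\psi=0$. Then $y/x^q$ is constant on the irreducible space $Y_c$, which is impossible because $(x^q,y)$ is a frame. If $\psi$ is not constant, then $d\psi\wedge dx/x=0$. The closed form $dx/x$ is then pulled back from the compact curve given by the Stein factorization of $\psi$. This contradicts the residue theorem.

This completes the proof of Theorem \ref{thm:closed}. \qed

\begin{Remark}\label{rem:zero}
\normalfont
The forms in Theorem \ref{intro:unif} cannot be allowed to have zeros. Let $s$ be the canonical section of $\OO(p)$ on an elliptic curve $E$. Consider the hypersurface $x^3+y^2=sw$ in the total space of $\OO\oplus\OO\oplus\OO(-p)$, remove the zero section, and divide by $(x,y,w)\mapsto(x/4,y/8,w/64)$. The result is a smooth compact threefold, on which $dz$ vanishes along the curve $x=y=s=0$.

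Before dividing, the part over a disc around $p$ is homotopy equivalent to the link of $x^3+y^2=zw$ with a circle removed. That link is a $5$-sphere, and a smooth fiber $W$ contains a normal $3$-sphere of the circle. So the inclusion of this fiber is a homotopy equivalence. Hence the threefold has $\pi_1=\Z^3$ and $\pi_2=0$, but it is not twisted Hopf. See \cite{CK} for related examples of singular fibers that homology does not detect.
\end{Remark}

\subsection{The deformation classes}

Let $X$ be a twisted Hopf threefold. If $\ell$ is injective, then $c_1(X)=0$ by Lemma \ref{lem:ring}, and we put $d(X)=0$. Otherwise $X$ has a fibration $\pi:X\to E=\C/\ell(\Gamma)$. The Jacobians of the maps $F_\gamma(z)$ depend only on $z$, so $c_1(X)=d(X)\,\pi^*[\mathrm{pt}]$ for a unique integer $d(X)$.

\begin{Theorem}\label{thm:classes}
Two twisted Hopf threefolds are deformation equivalent if and only if they have the same integer $d$. Every integer occurs.
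\end{Theorem}

\begin{proof}
By Theorem \ref{thm:closed}, a deformation class containing a twisted Hopf threefold consists of such threefolds. The class $c_1$ is constant in families. If it is non-zero, all members are fibered. Then $\pi^*[\mathrm{pt}]$ is constant too, being the primitive integral class on the ray of $[i\omega\wedge\bar\omega]$. So $d$ is a deformation invariant.

For a bundle $V$ of rank two on $E$, let $X_V$ be the quotient of the complement of its zero section by the homothety of ratio $1/2$. Then $d(X_V)=\deg V$. Pairs $(E,V)$ of given degree are connected by deformations. So it suffices to deform any $X$ to some $X_V$.

If $\ell$ is injective, then $X$ has constant type. Conjugating a triangular presentation by $(x,y)\mapsto(x,ty)$ and letting $t\to0$ makes the action diagonal. A diagonal action is free, proper and cocompact as soon as $\ell:\Gamma_\R\to\C$ is onto and its two weights are positive. This is an open condition, so we can perturb $\ell$ until it has a kernel in $\Gamma$.

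Now let $\ker\ell=\Z\gamma_0$. If $q\geq2$, the same conjugation deforms the action to a linear one. Then $X$ is the quotient of the complement of the zero section in a bundle $V$ by an automorphism of spectral radius less than $1$. Such automorphisms form the complement of a hypersurface in a star-shaped open subset of $\End(V)$. This set is connected, so $X$ is deformation equivalent to $X_V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:class}]
LVM manifolds of type $(2,6,4)$ are twisted Hopf threefolds with $d=0$, diffeomorphic to $\T^3\times\Sph^3$. Thus (i) implies (ii) by Theorem \ref{thm:closed}, (ii) implies (iii) by Theorem \ref{thm:unif}, and (iii) implies (i) by Theorem \ref{thm:classes}.
\end{proof}

\section{New members of the deformation class}

\begin{Proposition}\label{prop:nogeom}
Let $L$ be a line bundle of degree at least $2$ on $E$, and let $X=X_{L\oplus L^{-1}}$. Then $X$ is the central fiber of a family whose other fibers are all isomorphic to the LVM manifold $X_{\OO\oplus\OO}$. It carries no holomorphic $(G,G/H)$-structure.
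\end{Proposition}

\begin{proof}
Two sections of $L$ without common zeros give an extension $0\to L^{-1}\to\OO^2\to L\to0$. Scaling its class gives the family.

A $(G,G/H)$-structure yields a finite-dimensional $\Gamma$-invariant space $\mathfrak g$ of holomorphic vector fields on $\tX$ that spans every tangent space. By Hartogs' theorem these fields extend to $\C\times\C^2$. Expand their normal components along the subbundle $L$ in powers of its fiber coordinate. The coefficients of degree $k\geq0$ form a finite-dimensional invariant space of sections of the pullback of $L^{-k-1}$ to $\C$.

Such a space defines a morphism from a flat bundle on $E$ to $L^{-k-1}$. A flat bundle on $E$ is an iterated extension of line bundles of degree zero, so this morphism vanishes. Hence $\mathfrak g$ is tangent to the hypersurface defined by $L$, which is a contradiction.
\end{proof}

\begin{Proposition}\label{prop:notdense}
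There is a twisted Hopf threefold with $d=0$ none of whose small deformations has constant type.
\end{Proposition}

\begin{proof}
Take line bundles $L_1,L_2$ of degrees $-1,1$ on $E$, and a non-split extension
$$0\longrightarrow L_1^2\longrightarrow R\longrightarrow L_2\longrightarrow0.$$
The pairs $(a,b)\in L_1^*\oplus R^*$ with $b|_{L_1^2}=a^2$ form a bundle over $E$ with fiber $\C^2$ and structure group $G_2$. Remove its zero section and divide by $(a,b)\mapsto(a/2,b/4)$. This gives a twisted Hopf threefold $X$ with $d(X)=-\deg L_1-\deg L_2=0$.

Give $x$ and $y$ the degrees $1$ and $2$. An anticanonical section of $X$ is locally $p\,\partial_z\wedge\partial_x\wedge\partial_y$, where $p$ is homogeneous of degree $3$ in $(x,y)$. These polynomials form the bundle $L_1\otimes R$. Hence
$$H^0(X,K^{-1})=H^0(E,R\otimes L_2^{-1})=0,$$
because the extension does not split and $L_1^2\otimes L_2^{-1}$ has negative degree. This vanishing persists under small deformations. By \eqref{eq:fields}, it excludes constant type.
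\end{proof}

All members of the family of \cite{Mad} have constant type, so these two propositions prove Theorem \ref{intro:new}.

\end{document}
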